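\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\pardeg}{pardeg}
\newcommand{\head}[1]{\par\bigskip\centerline{\bfseries #1}\nobreak\medskip}

\title{Poincar\'e polynomial of the moduli of parabolic bundles
by a direct count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Holla's closed formula for the Poincar\'e
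polynomial of the moduli space of parabolic bundles on a curve. Each term
of the formula counts bundles equipped with a chain of destabilizing
sub-bundles, and the chains in an unstable bundle cancel in pairs. Thus no
Harder--Narasimhan recursion has to be set up or solved. The Siegel formula
is proved along the way.
\end{abstract}

\section{Introduction}

This paper gives a direct proof of the closed formula of Holla
\cite[Theorem 5.23]{H} for the Betti numbers of the moduli space of
parabolic bundles with fixed determinant (Theorem \ref{main} below). The
genus, rank, degree, flag types, weights and characteristic are arbitrary,
subject only to his hypothesis that semistability implies stability.

The proof in \cite{H} follows Harder--Narasimhan \cite{HN} and
Desale--Ramanan \cite{DR}. It starts from the quasi-parabolic Siegel formula
\cite{N2} and sorts the bundles by their Harder--Narasimhan filtrations.
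This yields a recursion, found earlier by gauge theory in \cite{N1} and
\cite{FS}, which is then solved by Zagier's method \cite{Z} of comparing the
jumps of two step functions. Recursions of this kind can also be solved by
the Langlands lemma (Laumon--Rapoport \cite{LR}) or by Reineke's inversion
formula \cite[Theorem 5.1]{R}; for bundles on curves see also \cite{Sc} and
the appendix of \cite{MR}. These methods replace the last step of the proof,
and keep the stratification and the recursion.

We use neither. Over a finite field we count \emph{all} chains of
destabilizing sub-bundles, with signs. In an unstable bundle the chains
cancel in pairs, by the insertion or deletion of one term. The successive
quotients of a chain are subject to no stability condition, so the chains of
a given type are counted by a product of geometric series, and this product
is the corresponding term of Holla's formula. Apart from the basic theory of
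curves, we quote only the construction of the moduli space and the general
theorems of $\ell$-adic cohomology, including Deligne's. These are used in
\cite{H} as well.

The ideas have the following precedents. The identity of Lemma \ref{cancel}
is the analogue for parabolic bundles of Reineke's formula, and such
alternating sums are familiar from Arthur's truncation (see \cite{CL}).
Closest to our proof of it are the work of Orlik \cite{O}, who shows that
the destabilizing subspaces of an unstable filtered vector space form a
contractible complex, and that of Gao and Xu \cite{GX}, who categorify
Reineke's formula for quivers by contracting the poset of destabilizing
subobjects. Our pairing is an elementary counterpart of these contractions.
Counting extensions by Riemann--Roch is standard \cite{DR}. Our proof of the
Siegel formula is a version for bundles of the argument of Siegel and Weil
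by mean values and Poisson summation \cite{W}; for a different proof see
\cite{GL}. The substitution in section 4 comes from \cite{HN}, and rings of
point-counting sequences like the one we use occur in \cite{M}.

Section 2 fixes the notation. Section 3 contains the count over a finite
field. Section 4 passes from numbers of points to Betti numbers, and section
5 deduces the closed formula. Section 6 works out two examples.

\section{Definitions and notation}

\head{Parabolic bundles}

Let $X$ be a smooth projective geometrically connected curve of genus
$g\ge0$ over a field $K$. Fix a finite set $S\subset X(K)$ and, for each
$P\in S$, real weights $0\le\alpha^P_1<\dots<\alpha^P_{m_P}<1$. As in
\cite{H}, a {\bf data} $R$ consists of a rank $n(R)\ge1$ and integers
$R^P_i\ge0$ with $\sum_{i=1}^{m_P}R^P_i=n(R)$ for all $P\in S$. A {\bf
parabolic bundle} with data $R$ is a vector bundle $E$ of rank $n(R)$ with
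flags
\[
E^P=E^P_1\supset\dots\supset E^P_{m_P+1}=0,\qquad
\dim E^P_i/E^P_{i+1}=R^P_i,
\]
in its fibres over $S$. Isomorphisms are required to respect the flags.
Sub-bundles and quotient bundles receive flags by taking intersections and
images, so that data are additive in exact sequences. We put
$\alpha(R)=\sum_{P,i}R^P_i\alpha^P_i$ and $\pardeg E=\deg E+\alpha(R)$, and
define a biadditive form by
\begin{equation}\label{form}
\langle R,T\rangle=(g-1)\,n(R)\,n(T)+\sum_{P\in S}\sum_{i>j}R^P_i\,T^P_j .
\end{equation}

\head{Stability}

Fix a data $R$ of rank $n$ and a line bundle $\cL$ of degree $d$, and let
$\lambda=(d+\alpha(R))/n$. If $E$ has data $R$ and degree $d$, and
$F\subset E$ is a sub-bundle, put
\[
\phi(F)=\pardeg F-\lambda\rk F .
\]
Thus $\phi(0)=\phi(E)=0$. We call $F$ {\bf destabilizing} if $\phi(F)>0$.
The bundle $E$ is {\bf semistable} (resp.\ {\bf stable}) if, over the
algebraic closure of $K$, we have $\phi(F)\le0$ (resp.\ $<0$) for all
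$F\ne0,E$. We need the following standard inequality, in which $F\vee G$ is
the saturation of $F+G$.

\begin{lem}\label{modular}
For sub-bundles $F,G$ of $E$ we have
\[
\phi(F)+\phi(G)\le\phi(F\cap G)+\phi(F\vee G).
\]
\end{lem}

\begin{proof}
For $0\le y<1$ let $E_y\subset E$ be the sheaf of sections whose value at
each $P\in S$ lies in the sum of the $E^P_i$ with $\alpha^P_i>y$, and let
$F_y=F\cap E_y$. The length of $F/F_y$ is the number of weights of $F$,
counted with multiplicity, which are $\le y$. Hence
$\int_0^1\deg F_y\,dy=\pardeg F-|S|\rk F$. Now $F_y\cap G_y=(F\cap G)_y$,
and $F_y+G_y$ is a subsheaf of $(F\vee G)_y$ of the same rank, so
\[
\deg F_y+\deg G_y\le\deg(F\cap G)_y+\deg(F\vee G)_y .
\]
Integrate, and note that the ranks on the two sides have the same sum.
\end{proof}

\head{Partitions}

A {\bf partition} of $R$ is an ordered tuple $I=(R_1,\dots,R_r)$ of data
with sum $R$, where $r\ge1$. There are finitely many. Given $I$ we write
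$n_k=n(R_k)$, and put
\begin{align}
e_k&=\big\lfloor(n_1+\dots+n_k)\lambda-\alpha(R_1+\dots+R_k)\big\rfloor+1,
\label{ek}\\
N(I)&=\sum_{l<k}\langle R_l,R_k\rangle-(n-n_r)d
+\sum_{k=1}^{r-1}(n_k+n_{k+1})\,e_k .\label{N}
\end{align}
A sub-bundle with data $R_1+\dots+R_k$ is destabilizing if and only if its
degree is at least $e_k$.

\head{Moduli spaces}

We use the following foundational facts (see \cite{MS}, \cite{MY},
\cite{Y}).
\begin{itemize}
\item[(M1)] For a family of pointed curves over a finitely generated ring,
semistability is an open condition, and the semistable bundles with given
data and degree form a bounded family.
\item[(M2)] Let $K$ be algebraically closed, and suppose that semistability
implies stability for data $R$ and degree $d$. Then the stable bundles with
data $R$ and determinant isomorphic to $\cL$ have a smooth projective moduli
space $\cM_{R,\cL}$, possibly empty, of pure dimension
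$\delta=\langle R,R\rangle+1-g$. Their automorphisms are the scalars, and
their moduli stack is a $\mathbb G_m$-gerbe over $\cM_{R,\cL}$.
\end{itemize}

\head{The zeta function}

Let $K=\F_q$. For $|u|<q^{-1}$, summation over the effective divisors gives
\[
Z(u)=\sum_{D\ge0}u^{\deg D}=\frac{W(u)}{(1-u)(1-qu)},\qquad
W(u)=\prod_{j=1}^{2g}(1-\omega_ju),
\]
where $|\omega_j|=q^{1/2}$. In each degree there are $J=q^gW(q^{-1})$
isomorphism classes of line bundles. Extending the field to $\F_{q^\nu}$
replaces $q$ and the $\omega_j$ by their $\nu$-th powers.

\section{The counting formula}

In this section $K=\F_q$ and $x=q^{-1}$, and we do not assume that
semistability implies stability. We write
$(x)_m=(1-x)(1-x^2)\cdots(1-x^m)$, with $(x)_0=1$.

\head{Cancellation of chains}

A {\bf chain} of length $r\ge1$ in $E$ is a sequence of sub-bundles
\[
0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=E .
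\]
It is {\bf destabilizing} if $F_1,\dots,F_{r-1}$ are. In particular the
chain $0\subsetneq E$ is always destabilizing. Over a finite field $E$ has
only finitely many destabilizing sub-bundles $F$, since $F$ is determined by
the map $\det F\to\bigwedge^{\rk F}E$ and $\deg F$ is bounded above and
below.

\begin{lem}\label{cancel}
The sum of $(-1)^{r-1}$ over the destabilizing chains in $E$ is $1$ if $E$
is semistable, and $0$ otherwise.
\end{lem}

\begin{proof}
If $E$ is semistable, the only such chain is $0\subsetneq E$. Otherwise,
pass to a finite extension of $\F_q$ over which $E$ has a destabilizing
sub-bundle, and let $G$ maximize $\phi$. As $\phi(F\vee G)\le\phi(G)$, Lemma
\ref{modular} gives
\begin{equation}\label{meet}
\phi(F\cap G)\ge\phi(F)\qquad\text{for every sub-bundle }F.
\end{equation}
In particular the maximizers are closed under intersection. Take $G$ to be
the smallest one. It is Galois invariant, hence defined over $\F_q$, and
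$G\ne E$ because $\phi(G)>0$.

Given a destabilizing chain, let $F_k$ be its first term not contained in
$G$, and put $H=F_k\cap G$. Then $F_{k-1}\subset H\subsetneq F_k$. Moreover
$H$ is destabilizing, by \eqref{meet} if $k<r$ and because $H=G$ if $k=r$.
In particular $H\ne0$. Delete $H$ from the chain if $H=F_{k-1}$, and insert
it otherwise. The result is a destabilizing chain with the same first term
not contained in $G$. So this operation is an involution, and it changes the
length by one.
\end{proof}

\head{Extensions}

The {\bf mass} of a class of objects is the sum of $1/|\Aut E|$ over their
isomorphism classes. If each $E$ has a set $T(E)$ of possible extra
structures, then by the orbit--stabilizer formula the objects with an extra
structure have mass $\sum_E|T(E)|/|\Aut E|$. We use this without further
comment.

\begin{lem}\label{ext}
Let $A,B$ be parabolic bundles with data $R_1,R_2$, ranks $n_1,n_2$ and
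degrees $d_1,d_2$. The pairs consisting of a parabolic bundle $E$ and a
sub-bundle $F$, with $F\cong A$ and $E/F\cong B$, have mass
\[
\frac{q^{\langle R_2,R_1\rangle+n_1d_2-n_2d_1}}{|\Aut A|\,|\Aut B|}.
\]
\end{lem}

\begin{proof}
Choosing the two isomorphisms multiplies the mass by
$|\Aut A|\,|\Aut B|$. We are then counting extensions $0\to A\to E\to B\to0$
of vector bundles, together with flags in $E$ which induce those of $A$ and
$B$. By Riemann--Roch the extensions have mass
\[
|\Ext^1_{\cO_X}(B,A)|\,/\,|\Hom_{\cO_X}(B,A)|
=q^{(g-1)n_1n_2+n_1d_2-n_2d_1}.
\]
To count the flags at $P$, choose a splitting $E^P=A^P\oplus B^P$. A
subspace $E^P_i$ which meets $A^P$ in $A^P_i$ and has image $B^P_i$ is given
by the graph of a linear map $u_i:B^P_i\to A^P/A^P_i$. The condition
$E^P_i\supset E^P_{i+1}$ says that $u_i$ agrees on $B^P_{i+1}$ with
$u_{i+1}$ modulo $A^P_i$. So, given $u_{i+1}$, the choices for $u_i$ form an
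affine space of dimension $(R_2)^P_i\sum_{j<i}(R_1)^P_j$. Adding these
dimensions over $i$ and $P$ gives the rest of $\langle R_2,R_1\rangle$.
\end{proof}

\head{The Siegel formula}

\begin{prop}\label{siegel}
For any data $R$ of rank $n$ and any $\cL$, the parabolic bundles with data
$R$ and determinant isomorphic to $\cL$ have mass
$q^{\langle R,R\rangle}p_R/J$, where
\begin{equation}\label{pR}
p_R=\Bigg(\prod_{P\in S}\frac{(x)_n}{\prod_i(x)_{R^P_i}}\Bigg)
\frac{W(x)W(x^2)\cdots W(x^n)}{(x)_n\,(x)_{n-1}} .
\end{equation}
\end{prop}

\begin{proof}
The number of flags at $P$ is the $q$-multinomial coefficient
$q^{\sum_{i>j}R^P_iR^P_j}(x)_n/\prod_i(x)_{R^P_i}$. So it suffices to treat
$S=\emptyset$, where the assertion is that the mass equals
\[
\tau_n=\frac{q^{(n^2-1)(g-1)}}{q-1}\,Z(q^{-2})\cdots Z(q^{-n}).
\]
This is clear for $n=1$. Let $n\ge2$, and assume it in rank $n-1$ for every
determinant. Put $\chi=d-n(g-1)$. A non-zero section of $E$ with divisor of
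zeros $D$ is the same as an embedding of $\cO(D)$ in $E$ as a sub-bundle,
and the quotient has determinant $\cL(-D)$. So Lemma \ref{ext} gives, for
every $\cL$,
\begin{equation}\label{mean}
\sum_{\det E\cong\cL}\frac{q^{h^0(E)}-1}{|\Aut E|}
=\sum_{D\ge0}q^{(n-1)(g-1)+d-n\deg D}\,\tau_{n-1}=q^{\chi}\tau_n .
\end{equation}
Let $\Omega$ be the canonical bundle. By Riemann--Roch and Serre duality,
\[
q^\chi-1=\big(q^{h^0(E)}-1\big)-q^\chi\big(q^{h^0(E^*\otimes\Omega)}-1\big).
\]
Divide by $|\Aut E|$ and sum over $E$. The bundle $E^*\otimes\Omega$ runs
over all rank $n$ bundles of determinant $\cL^{-1}\otimes\Omega^n$, and
these have Euler characteristic $-\chi$. By \eqref{mean} both sums on the
right converge, and
\[
\sum_{\det E\cong\cL}\frac{q^\chi-1}{|\Aut E|}
=q^\chi\tau_n-q^\chi q^{-\chi}\tau_n=(q^\chi-1)\tau_n .
\]
This proves the assertion if $\chi\ne0$. The case $\chi=0$ follows by
tensoring with a line bundle of positive degree.
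\end{proof}

\head{The mass of the semistable bundles}

\begin{thm}\label{count}
The semistable parabolic bundles with data $R$ and determinant isomorphic to
$\cL$ have mass
\begin{equation}\label{beta}
\beta_R(\cL)=\frac{q^{\langle R,R\rangle}}{J}\sum_I
\frac{x^{N(I)}\;p_{R_1}\cdots p_{R_r}}
{\prod_{k=1}^{r-1}(x^{n_k+n_{k+1}}-1)},
\end{equation}
where $I=(R_1,\dots,R_r)$ runs over all partitions of $R$.
\end{thm}

\begin{proof}
Fix $I$ and integers $d_1,\dots,d_r$ with sum $d$. Consider the parabolic
bundles of determinant $\cL$ equipped with a chain whose quotients
$B_k=F_k/F_{k-1}$ have data $R_k$ and degree $d_k$. By Lemma \ref{ext},
applied to $F_{k-1}\subset F_k$ for $k=2,\dots,r$, those with given
$B_1,\dots,B_r$ have mass $q^a/\prod_k|\Aut B_k|$, where
\[
a=\sum_{l<k}\big(\langle R_k,R_l\rangle+n_ld_k-n_kd_l\big).
\]
There are $J^{r-1}$ choices for the determinants of the $B_k$. By
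Proposition \ref{siegel} and the biadditivity of \eqref{form}, the total
mass is
\begin{equation}\label{term}
J^{r-1}q^a\prod_{k=1}^r\frac{q^{\langle R_k,R_k\rangle}p_{R_k}}{J}
=\frac{q^{\langle R,R\rangle}}{J}\;x^c\;p_{R_1}\cdots p_{R_r},
\end{equation}
where $c=\sum_{l<k}(\langle R_l,R_k\rangle+n_kd_l-n_ld_k)$. In terms of
$s_k=\deg F_k=d_1+\dots+d_k$ we have
\[
c=\sum_{l<k}\langle R_l,R_k\rangle-(n-n_r)d
+\sum_{k=1}^{r-1}(n_k+n_{k+1})\,s_k ,
\]
because $d_l$ has coefficient $\sum_{k>l}n_k-\sum_{k<l}n_k$ in both
expressions.

The chain is destabilizing exactly when $s_k\ge e_k$ for $k=1,\dots,r-1$.
Over this range $\sum x^c$ is a product of convergent geometric series, and
by \eqref{N}
\[
(-1)^{r-1}\sum x^c=\frac{x^{N(I)}}{\prod_{k=1}^{r-1}(x^{n_k+n_{k+1}}-1)} .
\]
Hence the right side of \eqref{beta} is the absolutely convergent sum of
$(-1)^{r-1}/|\Aut E|$ over all $E$ with data $R$ and determinant $\cL$, and
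all destabilizing chains in $E$. By Lemma \ref{cancel} this is
$\beta_R(\cL)$.
\end{proof}

\section{The substitution $q\to t^{-2}$, $\omega_j\to-t^{-1}$}

For a smooth projective variety $Y$ let $P_Y(t)=\sum_ib_it^i$, where $b_i$
is the dimension of the $i$-th $\ell$-adic cohomology group over the
algebraic closure, and $\ell$ is a prime different from the characteristic.
Over $\C$ the $b_i$ are the usual Betti numbers. Over $\F_q$, the trace
formula and Deligne's theorem \cite{D} give complex numbers $\gamma_{ij}$
with
\begin{equation}\label{deligne}
|Y(\F_{q^\nu})|=\sum_i(-1)^i\sum_{j=1}^{b_i}\gamma_{ij}^{\,\nu}
\quad(\nu\ge1),\qquad|\gamma_{ij}|=q^{i/2}.
\end{equation}

\begin{lem}\label{subst}
Let $Y$ be smooth and projective over $\F_q$, of pure dimension $\delta$ or
empty. Suppose that $U,V$ are polynomials over $\Z$ such that, for all
$\nu\ge1$,
\[
V(q^{-\nu},\omega_1^\nu,\dots,\omega_{2g}^\nu)\;
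q^{-\nu\delta}\,|Y(\F_{q^\nu})|
=U(q^{-\nu},\omega_1^\nu,\dots,\omega_{2g}^\nu).
\]
Then $V(t^2,-t^{-1},\dots,-t^{-1})\,P_Y(t)=U(t^2,-t^{-1},\dots,-t^{-1})$.
\end{lem}

\begin{proof}
Consider the sequences $(\gamma^\nu)_{\nu\ge1}$ with $\gamma\in\C$ and
$|\gamma|=q^{i/2}$ for some $i\in\Z$. They are closed under termwise
multiplication, and linearly independent by the Vandermonde determinant. So
$(\gamma^\nu)\mapsto(-t)^{-i}$ defines a ring homomorphism from their
$\Z$-span to $\Z[t,t^{-1}]$. It sends $(q^{-\nu})$ to $t^2$ and
$(\omega_j^\nu)$ to $-t^{-1}$. By \eqref{deligne} it sends
$(q^{-\nu\delta}|Y(\F_{q^\nu})|)$ to $\sum_ib_it^{2\delta-i}$, which is
$P_Y(t)$ by Poincar\'e duality. Apply it to the given identity.
\end{proof}

\section{The closed formula}

\begin{thm}[Holla]\label{main}
Let $K$ be algebraically closed, and let $\cL$ have degree $d$. Suppose that
semistability implies stability for data $R$ and degree $d$. Then
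$\cM_{R,\cL}$ has Poincar\'e polynomial
\begin{equation}\label{closed}
P_{R,d}(t)=\frac{1-t^2}{(1+t)^{2g}}\sum_I
\frac{t^{2N(I)}\;P_{R_1}(t)\cdots P_{R_r}(t)}
{\prod_{k=1}^{r-1}(t^{2n_k+2n_{k+1}}-1)} .
\end{equation}
Here $I=(R_1,\dots,R_r)$ runs over all partitions of $R$, the integer $N(I)$
is given by \eqref{N}, and for a data $T$ of rank $m$
\begin{equation}\label{PR}
P_T(t)=\Bigg(\prod_{P\in S}\frac{(t^2)_m}{\prod_i(t^2)_{T^P_i}}\Bigg)
\frac{\prod_{i=1}^m(1+t^{2i-1})^{2g}}{(t^2)_m\,(t^2)_{m-1}} .
\end{equation}
\end{thm}

\begin{proof}
We first make the usual reduction to a finite field. Choose a finitely
generated subring $\Lambda\subset K$ containing $1/\ell$, over which $X$ and
$\cM_{R,\cL}$ have smooth projective models of relative dimensions $1$ and
$\delta$, the line bundle $\cL$ is defined, and the points of $S$ extend to
disjoint sections. By (M1) the stack of semistable bundles with data $R$ and
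determinant $\cL$ is of finite presentation over $\Lambda$. So, after
enlarging $\Lambda$, the $\mathbb G_m$-gerbe of (M2) extends to one from
this stack to the model of $\cM_{R,\cL}$. Let $Y$ be the fibre of that model
at a maximal ideal of $\Lambda$, with residue field $\F_q$. By smooth and
proper base change, $Y$ has the same Betti numbers as $\cM_{R,\cL}$. (If
$K=\overline{\F}_p$, then $\Lambda$ is itself a finite field.)

A finite field has trivial Brauer group. Together with Hilbert's Theorem 90,
this shows that each point of $Y(\F_q)$ comes from exactly one isomorphism
class of semistable bundles on the curve over $\F_q$, with $q-1$
automorphisms. Thus $|Y(\F_q)|=(q-1)\beta_R(\cL)$. As $J=q^gW(x)$ and
$\delta=\langle R,R\rangle+1-g$, Theorem \ref{count} reads
\[
q^{-\delta}\,|Y(\F_q)|=\frac{1-x}{W(x)}\sum_I
\frac{x^{N(I)}\;p_{R_1}\cdots p_{R_r}}
{\prod_{k=1}^{r-1}(x^{n_k+n_{k+1}}-1)} .
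\]
The same holds over every $\F_{q^\nu}$. Clear the denominators and apply
Lemma \ref{subst}. The substitution takes $x$ to $t^2$ and $W(x^i)$ to
$(1+t^{2i-1})^{2g}$. So no denominator becomes zero, each $p_{R_k}$ becomes
$P_{R_k}(t)$, and we obtain \eqref{closed} as an identity in $\Q(t)$.
\end{proof}

To compare with the notation of \cite{H}, put $I^P_{i,k}=(R_k)^P_i$. Then
$\sum_{l<k}\langle R_l,R_k\rangle=\sigma'_R(I)+(g-1)\sum_{l<k}n_ln_k$, and
therefore
\[
N(I)=\sigma'_R(I)-(n-n_r)d+M_g(I;\lambda),
\]
with $\sigma'_R$ and $M_g$ as in \cite[(5.21), (5.25)]{H}. So \eqref{closed}
and \eqref{PR} agree term by term with \cite[(5.24), (5.26)]{H}.

\section{Sample calculations}

\head{Rank 2 without parabolic points}

Let $S=\emptyset$, $n=2$ and $d=1$. There is one partition of length two,
with $e_1=1$ and $N(I)=g$. We recover the classical formula
\[
P_{R,1}(t)=\frac{(1+t^3)^{2g}-t^{2g}(1+t)^{2g}}{(1-t^2)(1-t^4)} .
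\]

\head{Rank 2 with one parabolic point}

Let $S=\{P\}$, $R^P=(1,1)$ and $d=0$. A line sub-bundle $F$ has
$\phi(F)=\deg F\pm(\alpha^P_2-\alpha^P_1)/2\ne0$, so Theorem \ref{main}
applies. There are two partitions of length two. For $(R_1)^P=(1,0)$ we have
$e_1=1$ and $N(I)=g+1$, and for $(R_1)^P=(0,1)$ we have $e_1=0$ and
$N(I)=g$. Hence
\[
P_{R,0}(t)=\frac{(1+t^3)^{2g}-t^{2g}(1+t)^{2g}}{(1-t^2)^2},
\]
in agreement with \cite[(6.8)]{H}.

\end{document}
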